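\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\DeclareMathOperator{\diag}{diag}

\title{Sharp minimality bounds for the operator systems of SIC-POVMs and mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Russell characterized the existence of a SIC-POVM, and of $d+1$ mutually unbiased bases, in dimension $d$ by means of $d$-minimal operator systems spanned by projections. He asked whether $d$-minimality is automatic. We show that $(2d-1)$-minimality forces it, and that $2d$-minimality does not in any dimension $d\geq3$ with a Weyl--Heisenberg SIC-POVM or with $d+1$ unbiased bases. Apart from one value of $d$ in each case, $M_d\otimes\mathcal B$ is the C*-envelope of such a system for every C*-algebra $\mathcal B$ generated by three projections. For all large $d$ we construct infinite-dimensional irreducible solutions of the SIC relations without assuming that a SIC-POVM exists. We also determine exactly when Russell's inductive construction succeeds.
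\end{abstract}

\section{Introduction}

Fix an integer $d\geq2$. After rescaling, a symmetric informationally-complete positive operator-valued measure (SIC-POVM) in dimension $d$ consists of $d^2$ rank-one projections in $M_d$ such that
\begin{equation}\label{eq:sic}
\sum_{i=1}^{d^2}P_i=dI,\qquad P_iP_jP_i=\frac1{d+1}P_i\quad(i\neq j).
\end{equation}
Similarly, $d+1$ mutually unbiased bases (MUBs) amount to rank-one projections in $M_d$ such that
\begin{equation}\label{eq:mub}
\sum_{a=1}^dP_a^x=I,\qquad P_a^xP_b^yP_a^x=\frac1dP_a^x\quad(1\leq x\neq y\leq d+1).
\end{equation}
In both cases the projections span $M_d$. The relations make sense for projections in any nonzero unital C*-algebra, and we call their solutions \emph{SIC-families} and \emph{MUB-families}. Let $\mathcal S_d$ and $\mathcal M_d$ denote the corresponding universal C*-algebras.

Russell \cite[Theorems 3.2 and 3.3]{R} proved that a SIC-POVM, or a set of $d+1$ MUBs, exists if and only if some $d$-minimal operator system is spanned by abstract projections obeying order-theoretic forms of these relations. He asked whether every irreducible solution has dimension at most $d$, which would make the minimality hypothesis redundant \cite[Questions 3.1 and 3.2]{R}. He also gave an inductive construction of such systems from a sequence of real parameters, and left open which sequences work.

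Some cases of the two questions can be read off from other work. Tavakoli et al.\ \cite{TFRBK} met the same relations in the study of Bell inequalities. Farkas et al.\ \cite{FVSCM} found a six-dimensional irreducible SIC-family for $d=3$. Suitable parameters in the equi-isoclinic tight fusion frames of Fickus, Iverson, Jasper and Mixon \cite{FIJM} give SIC-families of higher rank when $d+1$ is a square. Farkas, Kaniewski and Nayak \cite{FKN} proved that MUB-families exist for every $d$. Since it has been announced that $\mathbb C^6$ has only three MUBs \cite{OAI}, some minimality hypothesis is needed for $d=6$. We know of no earlier result that treats $\mathcal S_d$ for general $d$, or that determines the dimensions of the irreducible solutions.

We first weaken the hypotheses of the characterization.

\begin{thmA}
Let $d\leq k\leq2d-1$. A SIC-POVM exists in dimension $d$ if and only if there is a $k$-minimal operator system with unit $e$, spanned by abstract projections $p_1,\dots,p_{d^2}$, such that
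\[
\sum_ip_i=de\qquad\text{and}\qquad p_i+p_j\leq\Big(1+\frac1{\sqrt{d+1}}\Big)e\quad(i\neq j).
\]
Every such system is $d$-minimal. The same holds for $d+1$ MUBs, with the conditions $\sum_ap_a^x=e$ and $p_a^x+p_b^y\leq(1+1/\sqrt d)e$ for $x\neq y$.
\end{thmA}

This is a short consequence of a divisibility argument already present in \cite{R,FVSCM}. Our main result shows that it is the best possible statement of its kind. A \emph{Weyl--Heisenberg} SIC-POVM is one formed by the orbit of a single projection under the clock and shift matrices.

\begin{thmB}
Let $d\geq3$, and let $\mathcal B$ be a unital C*-algebra generated by the unit and three projections.
\begin{enumerate}
\item Suppose that a Weyl--Heisenberg SIC-POVM exists in dimension $d$. If $d=5$, suppose that two projections suffice for $\mathcal B$. Then $M_d\otimes\mathcal B$ is generated by a SIC-family, and is the C*-envelope of its span.
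\item Suppose that $d+1$ MUBs exist in dimension $d$. If $d=3$, suppose that two projections suffice for $\mathcal B$. Then $M_d\otimes\mathcal B$ is generated by a MUB-family, and is the C*-envelope of its span.
\end{enumerate}
\end{thmB}

In all these dimensions both of Russell's questions have negative answers, and there is a $2d$-minimal system which is not $d$-minimal. Apart from the two exceptional cases, the irreducible solutions have exactly the dimensions $d,2d,3d,\dots,\infty$.

The hypothesis of part 2 holds for all prime powers \cite{WF}. That of part 1 is known for all $d\leq52$ and many larger $d$ (see \cite{HRZ}). Zauner's conjecture asserts it for every $d$, and a proof was announced recently; see \cite[Section 7.2]{FI}, and \cite{AFK,RW,AFK2} for related work. Granting that announcement, part 1 covers every $d\geq3$. We do not rely on it. Instead, we settle Russell's first question for all large $d$ by an independent construction, which allows the dimension parameter to be any real number in a wide range.

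\begin{thmC}
There is an $n_0$ with the following property. Let $n\geq n_0$, let $\delta\in[\sqrt n,\,n-\sqrt n]$ be real, and put $\tau=\frac{n-\delta}{\delta(n-1)}$. The universal unital C*-algebra generated by $n$ projections with
\[
\sum_ip_i=\frac n\delta\,1,\qquad p_ip_jp_i=\tau p_i\quad(i\neq j)
\]
is nonzero, contains a copy of the full group C*-algebra $C^*(\mathbb F_2)$, and has an infinite-dimensional irreducible representation. In particular, this holds for $\mathcal S_d$ whenever $d^2\geq n_0$.
\end{thmC}

For sums of projections without the angle relations, existence and non-exactness results are due to Kruglyak, Rabanovich and Samoilenko \cite{KRS} and Shulman \cite{Sh}.

Two limitations should be noted. We have not computed $n_0$, so for intermediate $d$ the answer to the first question depends on the existence of a Weyl--Heisenberg SIC-POVM. Also, the bound $2d-1$ is sharp for the conclusion that the system is $d$-minimal, and for recovering a SIC-POVM or MUBs from it by a completely positive map. We do not claim that the bare existence statement fails at $k=2d$.

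Section \ref{sec:prelim} collects the facts we need about operator systems. Section \ref{sec:char} proves Theorems A and B. Section \ref{sec:constr} proves Theorem C and identifies the parameter sequences for which Russell's construction succeeds.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{R}, and refer to \cite{Paulsen} for operator systems and unital completely positive (ucp) maps.

\subsection{Abstract projections and minimality}

Let $V$ be an operator system with unit $e$. An element $p\in V$ is an \emph{abstract projection} if it is a projection in the C*-envelope $C^*_e(V)$. Write $p^\perp=e-p$. For $x=x^*$, the relation $pxp=0$ holds \emph{abstractly} if for every $\epsilon>0$ there is a $t>0$ with $\pm x+\epsilon p+tp^\perp\geq0$. For an abstract projection, this is equivalent to $pxp=0$ in $C^*_e(V)$ \cite[Lemma 4.5]{AR}.

The system $V$ is \emph{$k$-minimal} if the direct sum of all ucp maps $V\to M_k$ is a complete order embedding. In that case every irreducible representation of $C^*_e(V)$ has dimension at most $k$ (see \cite{ART} or \cite[Theorem 2.4]{R}). The converse holds because the direct sum of all irreducible representations is faithful.

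The next lemma is a standard multiplicative domain argument.

\begin{lemma}\label{lem:env}
Let $\mathcal A$ be a unital C*-algebra generated by projections $P_i$ whose span $V$ contains the unit. Every ucp map $V\to B(\mathcal H)$ which sends each $P_i$ to a projection extends to a representation of $\mathcal A$. Moreover, $C^*_e(V)=\mathcal A$.
\end{lemma}

\begin{proof}
Extend the map to a ucp map $\varphi$ on $\mathcal A$ by Arveson's theorem. Since $\varphi(P_i^2)=\varphi(P_i)^2$, each $P_i$ lies in the multiplicative domain of $\varphi$. So $\varphi$ is a $*$-homomorphism.

Now represent $\mathcal A$ faithfully, and let $\pi:\mathcal A\to C^*_e(V)$ be the canonical surjection. Applying the first part to the ucp map $\pi(P_i)\mapsto P_i$ on $\pi(V)$ gives a left inverse of $\pi$.
\end{proof}

\subsection{Abstract relations}

\begin{lemma}\label{lem:rel}
Let $V$ be spanned by abstract projections $p_1,\dots,p_{d^2}$ with $\sum_ip_i=de$, and let $\lambda=\frac1{d+1}$. The following are equivalent.
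\begin{enumerate}
\item $p_i(p_j-\lambda e)p_i=0$ abstractly for all $i\neq j$.
\item $p_i+p_j\leq(1+\sqrt\lambda)e$ for all $i\neq j$.
\item The $p_i$ form a SIC-family in $C^*_e(V)$.
\end{enumerate}
The corresponding equivalence holds for MUB-families, with $\lambda=\frac1d$ and pairs taken from different bases.
\end{lemma}

\begin{proof}
We have already noted that 1 and 3 are equivalent. Projections $p,q$, not both zero, satisfy $\|p+q\|=1+\|pq\|$. Hence 2 says that $p_ip_jp_i\leq\lambda p_i$ in $C^*_e(V)$. All these inequalities must be equalities, because
\[
\sum_{j\neq i}p_ip_jp_i=(d-1)p_i=(d^2-1)\lambda p_i.
\]
For MUB-families, use $\sum_bp_a^xp_b^yp_a^x=p_a^x$ instead.
\end{proof}

We call a system satisfying these conditions a \emph{projective SIC-system} or a \emph{projective MUB-system}. These are the systems of \cite[Theorems 3.2 and 3.3]{R} with the minimality hypothesis removed. By Lemma \ref{lem:env}, they are exactly the spans of SIC-families and MUB-families.

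\section{Characterizations}\label{sec:char}

We begin with the positive result.

\begin{proof}[Proof of Theorem A]
If a SIC-POVM exists, then $M_d$ is a $k$-minimal projective SIC-system. Conversely, let $V$ be a $k$-minimal projective SIC-system. Let $\pi$ be an irreducible representation of $C^*_e(V)$, of dimension $m\leq k$. The partial isometries $\sqrt{d+1}\,\pi(p_ip_j)$ show that the projections $\pi(p_i)$ have a common rank $r$. Taking traces in \eqref{eq:sic} gives $m=rd$. Since $m<2d$, we have $r=1$, and the $\pi(p_i)$ form a SIC-POVM. This holds for every $\pi$, so $V$ is $d$-minimal. The proof for MUBs is identical, using \eqref{eq:mub}.
\end{proof}

To prove Theorem B, we exchange the members of several pairs of projections, each exchange being controlled by a projection in $\mathcal B$. This is the pattern of Wang's noncommutative quantum permutation matrix \cite{Wang}, also used in Schmidt's criterion for quantum symmetry of graphs \cite{Schmidt}. Our relations are not preserved by general quantum permutations. The following lemma isolates what is needed.

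\begin{lemma}\label{lem:exchange}
Let $(P_i)$ be a finite family of rank-one projections in $M_d$, and put $c_{ij}=\operatorname{Tr}(P_iP_j)$. Let $\sigma$ be an involution of the index set with $c_{\sigma i,\sigma j}=c_{ij}$. Let $q_i\in\mathcal B$ be projections with $q_{\sigma i}=q_i$. Suppose that
\begin{equation}\label{eq:flat}
P_k(P_j-P_{\sigma j})P_l=0\qquad\text{for all }k,l\in\{i,\sigma i\}
\end{equation}
whenever $i\neq\sigma i$, $j\neq\sigma j$ and $q_i\neq q_j$. Then the projections
\[
P_i'=P_i\otimes q_i+P_{\sigma i}\otimes(1-q_i)
\]
satisfy $P_i'P_j'P_i'=c_{ij}P_i'$ and $P_i'+P_{\sigma i}'=(P_i+P_{\sigma i})\otimes1$.
\end{lemma}

\begin{proof}
The second identity is immediate. If $q_i=q_j$, then
\[
P_i'P_j'P_i'=c_{ij}P_i\otimes q_i+c_{\sigma i,\sigma j}P_{\sigma i}\otimes(1-q_i)=c_{ij}P_i'.
\]
If $\sigma$ fixes $i$ or $j$, the corresponding control projection has no effect, so we may again assume that $q_i=q_j$. In the remaining case, write
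\[
P_j'=P_{\sigma j}\otimes1+(P_j-P_{\sigma j})\otimes q_j.
\]
By \eqref{eq:flat}, the second term vanishes when compressed by $P_i'$. The first term gives $c_{i,\sigma j}P_i\otimes q_i+c_{\sigma i,\sigma j}P_{\sigma i}\otimes(1-q_i)$. Finally, \eqref{eq:flat} with $k=l=i$ shows that $c_{i,\sigma j}=c_{ij}$.
\end{proof}

\begin{lemma}\label{lem:conj}
Suppose that $P_{\sigma i}=\overline{P_i}$ and $P_{\sigma j}=\overline{P_j}$ with respect to some orthonormal basis, and that $c_{ij}=c_{i,\sigma j}$. Then \eqref{eq:flat} holds.
\end{lemma}

\begin{proof}
The four overlaps between the two pairs are equal, which settles the cases $k=l$. Write $P_i=vv^*$ and $P_j=ww^*$. Then
\[
v^*P_j\bar v=(v^*w)(w^*\bar v)=(v^*\bar w)(\bar w^*\bar v)=v^*P_{\sigma j}\bar v,
\]
since $w^*\bar v=v^*\bar w$ and $v^*w=\bar w^*\bar v$. This is the case $(k,l)=(i,\sigma i)$, and the last case is its adjoint.
\end{proof}

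\begin{lemma}\label{lem:generate}
In Lemma \ref{lem:exchange}, suppose that $d\geq3$ and that the $P_i$ span $M_d$. Suppose also that either $\sigma$ has at most three transpositions, or $P_{\sigma i}=\overline{P_i}$ for every $i$. If the unit and the $q_i$ with $P_i\neq P_{\sigma i}$ generate $\mathcal B$, then the $P_i'$ generate $M_d\otimes\mathcal B$.
\end{lemma}

\begin{proof}
The generated algebra contains $U\otimes1$, where $U=\operatorname{span}\{P_i+P_{\sigma i}\}$. In the first case, $\dim U\geq d^2-3>(d-1)^2+1$, which exceeds the dimension of every proper $*$-subalgebra of $M_d$. In the second case, $U$ consists of all symmetric matrices. Either way $U$ generates $M_d$.

The algebra therefore contains $P_i'-P_{\sigma i}\otimes1=(P_i-P_{\sigma i})\otimes q_i$. Since $M_d$ is simple, it contains $1\otimes q_i$ whenever $P_i\neq P_{\sigma i}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
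By Lemma \ref{lem:env}, it suffices to find a generating family.

\emph{SIC-families.} We look for three disjoint pairs of projections in a SIC-POVM (two pairs if $d=5$), all conjugate with respect to one orthonormal basis. Let $\sigma$ exchange the members of each pair and fix everything else, and assign one generator of $\mathcal B$ to each pair. All overlaps between distinct projections are equal, so Lemmas \ref{lem:exchange}--\ref{lem:generate} then give the result.

Let $d\geq5$. A Weyl--Heisenberg SIC-POVM contains the $d$ distinct lines spanned by $v_k=Z^k\psi$, $k\in\mathbb Z_d$. Here $Z$ is the clock matrix, with diagonal entries $e^{2\pi\mathrm is/d}$, $0\leq s<d$. Multiply the basis vectors by phases so that $\psi_s=|\psi_s|e^{\pi\mathrm is/d}$. Then
\[
(v_k)_s=|\psi_s|\,e^{\pi\mathrm is(2k+1)/d},\qquad\text{so}\qquad\overline{v_k}=v_{-1-k}.
\]
This gives $\lfloor d/2\rfloor$ disjoint conjugate pairs, as required.

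For $d=3$, take the Hesse SIC-POVM, given by the cyclic shifts of the vectors $(0,1,-\omega^k)/\sqrt2$ with $\omega=e^{2\pi\mathrm i/3}$. It contains three conjugate pairs.

For $d=4$, there is a Weyl--Heisenberg SIC-POVM with an antiunitary symmetry of projective order six which fixes one of its lines (see \cite{Appleby} and \cite[Section III]{ZTE}). The cube of this symmetry is an antiunitary which fixes a line and has scalar square. Its square is therefore $I$, so it is complex conjugation in some orthonormal basis. The sixteen projections are linearly independent, so at most ten are real. This leaves at least three conjugate pairs.

\emph{MUB-families.} For $d\geq6$, let $\sigma$ exchange three disjoint pairs inside a single basis, and assign one generator to each pair. Condition \eqref{eq:flat} follows from orthogonality, and the sum over each basis is unchanged.

For $d=3,4,5$, let $\sigma$ be complex conjugation on the following standard sets of MUBs.
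\begin{itemize}
\item For $d=3,5$, take the coordinate basis and the vectors $v_a^x=d^{-1/2}(e^{2\pi\mathrm i(xs^2+as)/d})_s$, with $x,a\in\mathbb Z_d$. Conjugation sends $(x,a)$ to $(-x,-a)$. Assign one generator to each of the $(d+1)/2$ classes $\{x,-x\}$. Every class contains a nonreal projection.
\item For $d=4$, take the joint eigenbases of the five commuting pairs of two-qubit Pauli operators
\[
\{ZI,IZ\},\quad\{XI,IX\},\quad\{YI,IY\},\quad\{XY,YZ\},\quad\{YX,ZY\}.
\]
Conjugation preserves each basis and acts nontrivially on exactly the last three. Assign one generator to each of those three.
\end{itemize}
In each case, nonreal projections with $q_i\neq q_j$ satisfy $c_{ij}=c_{i,\sigma j}=1/d$, so Lemma \ref{lem:conj} applies. The control projection $q$ is constant on each basis, so the sum over that basis becomes $I\otimes q+I\otimes(1-q)=I\otimes1$. Lemmas \ref{lem:exchange} and \ref{lem:generate} finish the proof.
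\end{proof}

\begin{corollary}\label{cor:sharp}
Let $d\geq3$, and suppose that a Weyl--Heisenberg SIC-POVM exists in dimension $d$.
\begin{enumerate}
\item There is a $2d$-minimal projective SIC-system with C*-envelope $M_{2d}$. It is not $(2d-1)$-minimal, and no ucp map sends its generators to a SIC-POVM.
\item If $d\neq5$, then for every $r\geq1$ some projective SIC-system is $rd$-minimal but not $(rd-1)$-minimal. The dimensions of the irreducible representations of $\mathcal S_d$ are exactly $d,2d,3d,\dots$ and $\infty$.
\end{enumerate}
If $d+1$ MUBs exist in dimension $d\geq3$, the same statements hold for projective MUB-systems and $\mathcal M_d$, with $d=3$ as the exception in part 2.
\end{corollary}

\begin{proof}
For part 1, take $\mathcal B=M_2$, which is generated by two noncommuting projections. By Lemma \ref{lem:env}, a ucp map of the stated kind would give a $d$-dimensional representation of $M_{2d}$.

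For part 2, work on $\mathbb C^r$ or $\ell^2(\mathbb N)$. Let $q_1$ and $q_2$ project onto the fixed spaces of the permutations $(1\,2)(3\,4)\cdots$ and $(2\,3)(4\,5)\cdots$ of the standard basis. Let $q_3$ project onto the first basis vector. The algebra they generate contains all matrix units, so it acts irreducibly. Now apply Theorem B. Finite dimensions not divisible by $d$ were excluded in the proof of Theorem A.
\end{proof}

\begin{remark}
\emph{For $d=2$, both of Russell's questions have positive answers. In a SIC-family, the symmetries $s_i=2P_i-I$ sum to zero, and $s_i+s_j$ has spectrum in $\{-2,\pm2/\sqrt3\}$. Since $s_i+s_j$ is the negative of another such sum, $-2$ does not occur. So all anticommutators are scalar. A MUB-family gives three anticommuting symmetries directly. In both cases the algebra is a quotient of the complex Clifford algebra $M_2\oplus M_2$ on three generators.}
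\end{remark}

Theorem B leaves the two exceptional cases partly open.

\begin{question}
Do $\mathcal S_5$ and $\mathcal M_3$ have infinite-dimensional irreducible representations?
\end{question}

\section{Constructions}\label{sec:constr}

\subsection{An unconditional construction}

To prove Theorem C, we build a self-adjoint $n\times n$ operator matrix $S$ with zero diagonal and unitary off-diagonal entries, such that
\begin{equation}\label{eq:quad}
S^2=\mu S+(n-1).
\end{equation}
It will be a block Jacobi matrix, obtained by adjoining one finite-dimensional layer at a time.

Throughout this subsection, $n$ is large, $\theta=n^{-1/2}$, and $\mu$ is real with $|\mu|\leq n^{3/4}=n\theta^{1/2}$. The notation $O(\cdot)$ refers to the operator norm, with absolute constants. On a space $K=\bigoplus_{i=1}^nK_i$ with coordinate projections $E_i$, we write $X_{ij}=E_iXE_j$ and $\diag X=\sum_iX_{ii}$.

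\begin{definition}
A \textbf{layer} consists of:
\begin{itemize}
\item a finite-dimensional Hilbert space $K=\bigoplus_{i=1}^nK_i$ and an operator $A=A^*$ on $K$ with $\diag A=0$;
\item a projection $R$ commuting with $A$;
\item projections $C_{ij}\leq E_i$, for $i\neq j$, with $A_{ij}C_{ji}=C_{ij}A_{ij}$.
\end{itemize}
Put $Q=1-R$, $F_{ij}=E_i-C_{ij}$ and $W_j=E_j+\sum_{i\neq j}C_{ij}$, and define
\[
D=(n-1+\mu A-A^2)Q,\qquad G_{ij}=(E_i-A_{ij}A_{ji})F_{ij}.
\]
The layer is \textbf{admissible} if, for all indices,
\begin{enumerate}
\item[(L1)] $D_{ii}=\sum_{j\neq i}G_{ij}$;
\item[(L2)] $\|AQ\|\leq3$ and $\|A_{ij}F_{ji}\|\leq\theta^{1/4}$;
\item[(L3)] $\sum_jW_j\leq4$ and $\|E_iR\|\leq2\theta$;
\item[(L4)] $\|RW_j-R\wedge W_j\|\leq\frac12$.
\end{enumerate}
\end{definition}

The operators $D$ and $G_{ij}$ are the defects in \eqref{eq:quad} and in the unitarity relations, which the next layer must fill. By (L2),
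\begin{equation}\label{eq:defects}
D=n\big(Q+O(\theta^{1/2})\big),\qquad G_{ij}=F_{ij}+O(\theta^{1/2}).
\end{equation}
We write $D^{-1}$ and $G_{ij}^{-1}$ for the inverses on the ranges of $Q$ and $F_{ij}$, extended by zero. Note that $A_{ij}G_{ji}=G_{ij}A_{ij}$. Primes will denote the data of a second layer.

\begin{lemma}\label{lem:step}
There is an $n_0$ such that the following holds for $n\geq n_0$. For every admissible layer $K$, there are an admissible layer $K'$ and an operator $J:K\to K'$ such that, with $J_j=E_j'J$ and $i\neq j$:
\begin{enumerate}
\item[(S1)] $J^*J=D$, $\ E_iJ_j^*J_jE_i=G_{ij}$, and $J_jW_j=0$;
\item[(S2)] $R'$ and $C'_{ji}$ are the range projections of $J$ and $J_jE_i$;
\item[(S3)] $A'J=J(\mu-A)$ and $A'_{ij}J_jE_i=-J_iA_{ji}$;
\item[(S4)] $D'=n-1+\mu A'-A'^2-JJ^*$ and $G'_{ij}=E_i'-A'_{ij}A'_{ji}-J_iE_jJ_i^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the operator $J$.} Put
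\[
\Pi_j=Q\wedge(1-W_j),\qquad T_j=Q-\Pi_j,\qquad R_j=1-W_j-\Pi_j.
\]
Then $T_j$ is the support projection of $QW_jQ$, and $R_j$ is that of $(1-W_j)R(1-W_j)$. By (L4), the nonzero eigenvalues of both operators are at least $3/4$. Hence (L3) gives
\begin{equation}\label{eq:Pi}
\sum_jT_j\leq6,\qquad E_i\Pi_j=E_i(1-W_j)+O(\theta).
\end{equation}
For self-adjoint $X$, it follows that
\begin{align}
\diag(\Pi_jX\Pi_j)&=(1-W_j)(\diag X)(1-W_j)+O(\theta\|X\|),\label{eq:diag}\\
\sum_j\Pi_jX\Pi_j&=nX+O(\|X\|)\qquad\text{if }X=QXQ.\label{eq:sum}
\end{align}

Let $\mathcal D_j$ be the space of self-adjoint block diagonal operators supported on $1-W_j$. Let $\mathcal X$ be the space of self-adjoint $X$ with $X=QXQ$ and $\diag X=0$. By \eqref{eq:diag}, the map $\Delta\mapsto\diag(\Pi_j\Delta\Pi_j)$ on $\mathcal D_j$ is within $O(\theta)$ of the identity. So for each $X\in\mathcal X$ there is a unique $\Delta_j(X)\in\mathcal D_j$ such that
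\[
Z_j(X):=\Pi_j\big(1+X+\Delta_j(X)\big)\Pi_j\qquad\text{satisfies}\qquad\diag Z_j(X)=\sum_{i\neq j}G_{ij}.
\]
The map $\Delta_j$ is affine. By \eqref{eq:defects} and \eqref{eq:diag}, we have $\Delta_j(0)=O(\theta^{1/2})$, and the linear part has norm $O(\theta)$.

By \eqref{eq:sum}, the linear map $X\mapsto n^{-1}\sum_j(Z_j(X)-Z_j(0))$ on $\mathcal X$ is within $O(\theta)$ of the identity. The operator $n^{-1}(D-\sum_jZ_j(0))$ belongs to $\mathcal X$ by (L1), and it is $O(\theta^{1/2})$. We can therefore fix $X=O(\theta^{1/2})$ in $\mathcal X$ with $\sum_jZ_j(X)=D$. Write $Z_j=Z_j(X)$ and $\Delta_j=\Delta_j(X)$.

Each $Z_j=\Pi_j+O(\theta^{1/2})$ is positive with support $\Pi_j$. Let $K_j'$ be a copy of the range of $\Pi_j$, and let $J_j=Z_j^{1/2}:K\to K_j'$. Then (S1) holds.

\emph{Step 2: the new projections.} Define $R'$ and $C'_{ji}$ by (S2), so that
\[
R'=JD^{-1}J^*,\qquad C'_{ji}=J_jG_{ij}^{-1}J_j^*.
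\]
By \eqref{eq:defects}, we have $\sum_iW_i'\leq2+O(\theta^{1/2})$ and $\|E_j'R'\|^2=\|J_jD^{-1}J_j^*\|\leq\theta^2(1+O(\theta^{1/2}))$. This gives (L3) for $K'$.

Let $N_i$ be the projection onto $JK_i$. Since $J_iE_i=0$, we have $N_i\leq R'\wedge W_i'$. We claim that
\begin{equation}\label{eq:angle}
R'W_i'=N_i+O(\theta).
\end{equation}
This forces $N_i=R'\wedge W_i'$ and gives (L4) for $K'$.

Let $\xi=Q\xi$ be a unit vector with $J\xi\perp JK_i$. Then $E_iD\xi=0$, so $\|E_i\xi\|=O(\theta^{1/2})$ by \eqref{eq:defects}. Since $\|J\xi\|^2\geq n/2$, the claim follows once we show that
\[
\|W_i'J\xi\|^2=\|J_i\xi\|^2+\sum_{j\neq i}\|G_{ij}^{-1/2}E_iZ_j\xi\|^2=O(1).
\]
Put $\eta=(1+X)\xi$. For every $j$ we have $E_iZ_j\xi=E_i\eta+r_j$, where
\[
r_j=-E_iT_j\eta+E_i\Pi_j\Delta_j\xi-E_i\Pi_j(1+X+\Delta_j)T_j\xi.
\]
By \eqref{eq:Pi}, the squared norms of the first and third terms have sum $O(1)$ over $j$. The middle term is $\Delta_jE_i\xi+O(\theta^{3/2})=O(\theta)$. Thus $\sum_j\|r_j\|^2=O(1)$.

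Now $\sum_jE_iZ_j\xi=E_iD\xi=0$. So the vectors $E_iZ_j\xi$ are obtained from the $r_j$ by subtracting their mean. Hence $\sum_j\|E_iZ_j\xi\|^2=O(1)$, which proves \eqref{eq:angle}.

\emph{Step 3: the operator $A'$.} We treat the two equations in (S3) separately, and then reconcile the solutions.

The self-adjoint operator $M=J(\mu-A)D^{-1}J^*$ satisfies $M=MR'$ and $MJ=J(\mu-A)$. Since $(\mu-A)D^{-1}=O(\theta^{1/2})$, we have
\begin{equation}\label{eq:M}
M_{ij}=O(\theta^{1/2}),\qquad E_i'M=O(\theta^{-1/2}).
\end{equation}
Define $H$ on $K'$ by $H_{ii}=0$ and $H_{ij}=-J_iA_{ji}G_{ij}^{-1}J_j^*$. It is self-adjoint, and $H_{ij}=C'_{ij}H_{ij}C'_{ji}=O(\theta^{1/4})$. Because $J_iA_{ji}C_{ij}=J_iC_{ji}A_{ji}=0$, we get
\begin{equation}\label{eq:H}
H_{ij}J_jE_i=-J_iA_{ji}.
\end{equation}
By Cauchy--Schwarz and $\sum_{i\neq j}C'_{ij}\leq3$, any operator $B$ on $K'$ satisfies
\begin{equation}\label{eq:CS}
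\Big\|\sum_{i\neq j}C'_{ij}B_{ij}C'_{ji}\Big\|\leq3\max_{i\neq j}\|C'_{ij}B_{ij}C'_{ji}\|.
\end{equation}
In particular, $H=O(\theta^{1/4})$.

Let $\mathcal T$ be the real vector space of tuples $f=(E_i'BW_i')_{i=1}^n$ such that $B=B^*$ and $f_iN_i=0$ for all $i$. Give it the norm $\|f\|=\max_i\|f_i\|$. For $f\in\mathcal T$, define a self-adjoint operator $\hat f$ by
\[
\hat f_{ii}=B_{ii},\qquad\hat f_{ij}=B_{ij}C'_{ji}+C'_{ij}B_{ij}-C'_{ij}B_{ij}C'_{ji}.
\]
It depends only on $f$, and does so linearly. It satisfies $E_i'\hat fW_i'=f_i$ and $F'_{ij}\hat f_{ij}F'_{ji}=0$. Moreover,
\[
\hat f=\sum_if_i+\sum_if_i^*-\diag B-\sum_{i\neq j}C'_{ij}B_{ij}C'_{ji}.
\]
Here $\|\sum_if_i\|\leq2\|f\|$ by (L3) for $K'$. With \eqref{eq:CS}, this gives $\|\hat f\|\leq8\|f\|$.

Define $\Psi:\mathcal T\to\mathcal T$ by $\Psi(f)_i=E_i'Q'\hat fQ'W_i'$. Since $E_i'\hat fN_i=f_iN_i=0$, conditions (L3) for $K'$ and \eqref{eq:angle} give
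\[
f_i-\Psi(f)_i=E_i'R'\hat fQ'W_i'+E_i'\hat f(R'W_i'-N_i)=O(\theta\|f\|).
\]
So $\Psi$ is invertible, and $\|\Psi^{-1}\|\leq2$.

Let $g_i=E_i'(H-M)W_i'$. For $\xi\in K_i$, equation \eqref{eq:H} and $J_i\xi=0$ give
\[
E_i'HJ\xi=-J_iA\xi=E_i'MJ\xi.
\]
Thus $g_iN_i=0$, and $g\in\mathcal T$. By \eqref{eq:angle} and \eqref{eq:M},
\[
g_i=g_i(1-N_i)=E_i'H(W_i'-N_i)-E_i'M(R'W_i'-N_i)=O(\theta^{1/4}).
\]
Put $f=\Psi^{-1}(g)$ and
\[
A'=M+Q'\hat fQ'.
\]
Then $A'$ commutes with $R'$, and $A'J=MJ$. Also $E_i'A'W_i'=E_i'HW_i'$. This means that $A'_{ii}=0$ and $A'_{ij}C'_{ji}=H_{ij}=C'_{ij}A'_{ij}$. So $K'$ is a layer and (S3) holds.

For large $n$, condition (L2) for $K'$ follows from $\|A'Q'\|\leq\|\hat f\|=O(\theta^{1/4})$ and
\[
A'_{ij}F'_{ji}=F'_{ij}\big(M_{ij}+\hat f_{ij}+O(\theta\|\hat f\|)\big)F'_{ji}=O(\theta^{1/2}).
\]

\emph{Step 4: the new defects.} By (S3),
\[
(n-1+\mu A'-A'^2)J=J(n-1+\mu A-A^2)=JD=JJ^*J.
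\]
So the first identity in (S4) holds on the range of $J$. It holds on the orthogonal complement because $J^*$ vanishes there. Similarly, (S1) and (S3) give
\[
(E_i'-A'_{ij}A'_{ji}-J_iE_jJ_i^*)J_iE_j=J_i(E_j-A_{ji}A_{ij}-G_{ji})=J_iC_{ji}(E_j-A_{ji}A_{ij})=0.
\]
So the second identity holds on the range of $C'_{ij}$. It holds on the orthogonal complement because $E_jJ_i^*$ vanishes there.

Finally, sum the second identity over $j\neq i$. Using $A'_{ii}=0$ and $J_iE_i=0$, we obtain the $(i,i)$ block of the first. This is (L1) for $K'$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $a=\tau^{-1/2}$, $b=(n-1)/a$ and $\mu=b-a$. Then $(a+b)/a=n/\delta$, and
\[
|\mu|=|n-2\delta|\sqrt{\frac{n-1}{\delta(n-\delta)}}\leq(\sqrt n-2)\sqrt{\sqrt n+1}\leq n^{3/4}.
\]

Let $U_3,U_4$ be arbitrary $r\times r$ unitary matrices. Define an initial layer $K^{(0)}$ as follows. Let $K_i=\mathbb C^r$ for $i\leq4$, and $K_i=0$ otherwise. Put $A_{23}=U_3$, $A_{24}=U_4$, and $A_{ij}=I$ for the other pairs $i<j\leq4$. Take $R=0$, and let $C_{ij}=E_i$ for $i,j\leq4$ and $C_{ij}=0$ otherwise.

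In this layer $\|A\|\leq3$ and $A_{ij}F_{ji}=0$. Also $W_j=1$ for $j\leq4$, $W_j=0$ for $j>4$, and $D_{ii}=(n-4)E_i=\sum_{j\neq i}G_{ij}$. So the layer is admissible, and it satisfies the identities (S4) with $J=0$.

Lemma \ref{lem:step} now produces layers $K^{(k)}$ and maps $J^{(k)}:K^{(k)}\to K^{(k+1)}$ for all $k\geq0$. On the finitely supported vectors of $\mathcal K=\bigoplus_kK^{(k)}$, define
\[
S=\sum_{k\geq0}\big(A^{(k)}+J^{(k)}+J^{(k)*}\big).
\]
Decompose $\mathcal K$ into the subspaces $\mathcal K_i=\bigoplus_kK_i^{(k)}$, again with coordinate projections $E_i$. Then $S_{ii}=0$, since $A_{ii}=0$ and $J_iE_i=0$ in every layer.

Consider the symmetric operators $S^2-\mu S-(n-1)$ and $S_{ij}S_{ji}-E_i$, for $i\neq j$. Their blocks from layer $k$ to the layers $k+2$, $k+1$ and $k$ all vanish:
\begin{itemize}
\item for layer $k+2$, because $J'R'=0$ and $J_i'C'_{ji}=0$ by (S1), where $J'=J^{(k+1)}$, and then (S2) applies;
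\item for layer $k+1$, by the two equations in (S3);
\item for layer $k$, by (S1) and the identities (S4) for $K^{(k)}$.
\end{itemize}
Thus each $S_{ij}$ extends to a unitary $\mathcal K_j\to\mathcal K_i$. In particular $S$ is bounded, and \eqref{eq:quad} holds.

Since $(S+a)(S-b)=0$, the operator $\Gamma=(S+a)/(a+b)$ is a projection. Let $\Phi_i=(n/\delta)^{1/2}\Gamma E_i$, viewed as a map $\mathcal K_i\to\Gamma\mathcal K$. These maps are isometries, and
\[
\Phi_i^*\Phi_j=a^{-1}S_{ij}\quad(i\neq j),\qquad\sum_i\Phi_i\Phi_i^*=\frac n\delta\,\Gamma.
\]
So the projections $P_i=\Phi_i\Phi_i^*$ on $\Gamma\mathcal K$ satisfy the required relations.

Let $\mathcal A$ be the universal algebra. For $j=3,4$, the relations show that $u_j=a^3p_1p_2p_jp_1$ is a unitary in $p_1\mathcal Ap_1$. In our representation it acts as $\Phi_1S_{12}S_{2j}S_{j1}\Phi_1^*$. Since $J_i^{(0)}=0$ for $i\leq4$, this operator restricts to $U_j$ on $\Phi_1K_1^{(0)}$.

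Hence every finite-dimensional representation of $C^*(\mathbb F_2)$ factors through the surjection $C^*(\mathbb F_2)\to C^*(u_3,u_4)$. These representations separate points by Choi's theorem \cite{Choi}, so the surjection is an isomorphism. Finally, $C^*(\mathbb F_2)$ has infinite-dimensional irreducible representations. Each of them extends, on a possibly larger Hilbert space, to an irreducible representation of $\mathcal A$.
\end{proof}

For large $d$, the span of the generators of $\mathcal S_d$ is therefore a projective SIC-system which is not $k$-minimal for any $k$. For irrational $\delta$, a trace computation shows that the algebra of Theorem C has no finite-dimensional representations at all.

\subsection{Russell's inductive construction}

We recall the construction of \cite[Section 4]{R}. Let $\lambda=\frac1{d+1}$. Let $V$ have a self-adjoint basis $p_1,\dots,p_{d^2}$, and put $e=d^{-1}\sum_ip_i$. Given an increasing positive sequence $\vec t=(t_m)$, one starts from the cone generated by the $p_i$, the $p_i^\perp$, and the elements
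\[
x^\pm_{i,j,m}=\pm(p_i-\lambda e)+\tfrac1mp_j+t_mp_j^\perp\qquad(i\neq j,\ m\geq1).
\]
This cone is extended to a matrix ordering. The ordering is then enlarged alternately to make one of the $p_i$ a projection and to enforce $d$-minimality. Write $\{\widetilde C_\ell(\vec t\,)\}$ for the limit ordering. We use two facts.
\begin{enumerate}
\item[(R1)] If the limit is proper, it makes $V$ a $d$-minimal projective SIC-system \cite[Proposition 4.1]{R}.
\item[(R2)] If $(P_i)$ is a SIC-POVM and $\pi:p_i\mapsto P_i$ is positive on the generators above, then $\pi$ is completely positive for the limit, and the limit is proper \cite[proof of Theorem 4.1]{R}.
\end{enumerate}

\begin{theorem}
The ordering $\{\widetilde C_\ell(\vec t\,)\}$ is proper if and only if a SIC-POVM exists in dimension $d$ and
\begin{equation}\label{eq:t}
t_m\geq\frac{d-1}{d+1}+\frac{md}{(d+1)^2}\qquad\text{for all }m\geq1.
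\end{equation}
In that case it does not depend on $\vec t$: a self-adjoint $x\in M_\ell(V)$ is positive exactly when $\pi^{(\ell)}(x)\geq0$ for every map $\pi:p_i\mapsto P_i$ given by a SIC-POVM.
\end{theorem}

\begin{proof}
Let $\pi$ be given by any SIC-POVM, and put $\beta=\sqrt{\lambda(1-\lambda)}$. In a suitable orthonormal basis,
\[
\pi(x^\pm_{i,j,m})=\begin{pmatrix}1/m&\pm\beta\\ \pm\beta&t_m\pm(1-2\lambda)\end{pmatrix}\oplus(t_m\mp\lambda)I_{d-2}.
\]
Since $0<\lambda\leq1-2\lambda$, both operators are positive if and only if $t_m\geq1-2\lambda+m\beta^2$. This is \eqref{eq:t}, whichever SIC-POVM was chosen. So if a SIC-POVM exists and \eqref{eq:t} holds, (R2) shows that the limit is proper and that every such $\pi$ is completely positive.

Conversely, suppose that the limit is proper. By (R1) and the proof of Theorem A, every irreducible representation of $C^*_e(V)$ restricts to such a map $\pi$. Hence a SIC-POVM exists, and the positivity of the $x^\pm_{i,j,m}$ gives \eqref{eq:t}. The direct sum of these representations is a complete order embedding, which proves the last assertion.
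\end{proof}

\begin{thebibliography}{99}

\bibitem{Appleby} D.~M. Appleby. Symmetric informationally complete positive operator valued measures and the extended Clifford group. \emph{J. Math. Phys.} 46:052107, 2005.

\bibitem{AFK} M.~Appleby, S.~T. Flammia, and G.~S. Kopp. A constructive approach to Zauner's conjecture via the Stark conjectures. arXiv:2501.03970, 2025.

\bibitem{AFK2} M.~Appleby, S.~T. Flammia, and G.~S. Kopp. The twisted convolution identity and ghost $r$-SICs from finite quantum dilogarithms. arXiv:2609.39192, 2026.

\bibitem{AR} R.~Araiza and T.~Russell. An abstract characterization for projections in operator systems. \emph{J. Operator Theory} 90:41--72, 2023.

\bibitem{ART} R.~Araiza, T.~Russell, and M.~Tomforde. Matricial Archimedean order unit spaces and quantum correlations. \emph{Indiana Univ. Math. J.} 72:2567--2591, 2023.

\bibitem{Choi} M.-D. Choi. The full C*-algebra of the free group on two generators. \emph{Pacific J. Math.} 87:41--48, 1980.

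\bibitem{FI} K.~Fallon and J.~W. Iverson. Conference signals: Applications, existence, and constructions. arXiv:2610.09169, 2026.

\bibitem{FKN} M.~Farkas, J.~Kaniewski, and A.~Nayak. Mutually unbiased measurements, Hadamard matrices, and superdense coding. arXiv:2204.11886, 2022.

\bibitem{FVSCM} M.~Farkas, J.~Vol\v{c}i\v{c}, S.~A.~L. Storgaard, R.~Chen, and L.~Man\v{c}inska. Maximal device-independent randomness in every dimension. arXiv:2409.18916, 2024.

\bibitem{FIJM} M.~Fickus, J.~W. Iverson, J.~Jasper, and D.~G. Mixon. Totally symmetric Grassmannian codes. arXiv:2406.19542, 2024.

\bibitem{HRZ} P.~Horodecki, \L.~Rudnicki, and K.~\.Zyczkowski. Five open problems in quantum information theory. \emph{PRX Quantum} 3:010101, 2022.

\bibitem{KRS} S.~A. Kruglyak, V.~I. Rabanovich, and Yu.~S. Samoilenko. On sums of projections. \emph{Funct. Anal. Appl.} 36:182--195, 2002.

\bibitem{OAI} OpenAI. The maximum number of mutually unbiased bases in dimension six. Preprint, github.com/openai/math, September 2026.

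\bibitem{Paulsen} V.~I. Paulsen. \emph{Completely Bounded Maps and Operator Algebras}. Cambridge University Press, 2002.

\bibitem{RW} D.~Radchenko and C.~Wheeler. Real quadratic fields and finite quantum dilogarithms I. arXiv:2609.21892, 2026.

\bibitem{R} T.~B. Russell. Operator system characterizations of SIC-POVMs and mutually unbiased bases. arXiv:2410.01119, 2024.

\bibitem{Schmidt} S.~Schmidt. Quantum automorphisms of folded cube graphs. \emph{Ann. Inst. Fourier} 70:949--970, 2020.

\bibitem{Sh} T.~Shulman. On universal C*-algebras generated by $n$ projections with scalar sum. arXiv:0707.3053, 2007.

\bibitem{TFRBK} A.~Tavakoli, M.~Farkas, D.~Rosset, J.-D. Bancal, and J.~Kaniewski. Mutually unbiased bases and symmetric informationally complete measurements in Bell experiments. \emph{Sci. Adv.} 7:eabc3847, 2021.

\bibitem{Wang} S.~Wang. Quantum symmetry groups of finite spaces. \emph{Comm. Math. Phys.} 195:195--211, 1998.

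\bibitem{WF} W.~K. Wootters and B.~D. Fields. Optimal state-determination by mutually unbiased measurements. \emph{Ann. Physics} 191:363--381, 1989.

\bibitem{ZTE} H.~Zhu, Y.~S. Teo, and B.-G. Englert. Structure of two-qubit symmetric informationally complete POVMs. arXiv:1008.1138, 2010.

\end{thebibliography}

\end{document}
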